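\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Ikeda lifts on the Jacobian locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Schottky form, which cuts out the Jacobians in degree four, is an Ikeda lift. We prove that, up to scalars, no other non-zero Ikeda lift of any degree or weight vanishes on all Jacobians. In particular, the Borcherds--Freitag--Weissauer form of degree $12$ does not. The proof exhibits Fourier and Fourier--Jacobi coefficients that are zero for every cusp form of even weight vanishing on the Jacobian locus.
\end{abstract}

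\maketitle

\section{Introduction}
In this paper we determine which Ikeda lifts vanish on the locus of Jacobians. For even $g$ and $k\equiv g/2 \pmod 2$, Ikeda \cite{Ikeda} lifts cusp forms of weight $2k$ on ${\rm SL}(2,\ZZ)$ to Siegel cusp forms of degree $g$ and weight $k+g/2$. The lift of $\Delta$ to degree $4$ is the Schottky form \cite{B-K}, whose divisor is the closure of the Jacobian locus \cite{Igusa}. It is therefore natural to look for equations of the Jacobian locus among the other lifts. A prominent candidate is the lift of $\Delta$ to degree $12$, which Borcherds, Freitag and Weissauer \cite{B-F-W} constructed from the Niemeier lattices. Van der Geer \cite{vdG} asked for the geometric meaning of this form; see also \cite{H-M}.

We show that the Schottky form is the only example, even if one allows linear combinations of lifts of eigenforms (Theorem \ref{main}). For the form of degree $12$ this rules out the direct analogue of the situation in degree $4$, though it does not identify the divisor.

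The method applies to any cusp form $F$ of even weight that vanishes on Jacobians. We take the lowest term of $F$ at a nodal curve whose components correspond to the faces of a polyhedron. This term is a sum over root lattices, and by comparing polyhedra we can separate the summands. For $g\neq 4,6$ it follows that the Fourier coefficients of $F$ at the irreducible root lattices of rank $g$ are zero. For $g\geq 8$ the whole Fourier--Jacobi coefficient of index $D_{g-1}$ is zero, which never happens for a non-zero Ikeda lift. In degrees $4$ and $6$ we compare two Fourier--Jacobi coefficients instead.

Non-vanishing on the Jacobian locus has been studied for differences of theta series by Grushevsky and Salvati Manni \cite{G-SM} in degree $5$, and by Codogni and Shepherd-Barron \cite{C-SB} in large degree. The forms considered there are not cusp forms. Expansions at rational nodal curves were applied to the Schottky problem by Brinkmann and Gerritzen \cite{B-G} and by Ichikawa \cite{Ichikawa}; identity \eqref{nodal} below is a variant of the relation they use. For theta series, Gaberdiel and Volpato \cite{G-V} express such lowest terms through invariants of Lie algebras, and our counts are akin to the weight systems of \cite{BarNatan}. A formula for the coefficients of Ikeda lifts is derived in an appendix.

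\section{Developing cusp forms at nodal curves}
Throughout, $F$ is a cusp form of even weight on ${\rm Sp}(2g,\ZZ)$, with Fourier expansion
$$
F(\Omega)=\sum_T a(T)\, e^{\pi i {\rm Tr}(T\Omega)}
$$
over the positive definite even matrices $T$. Since the weight is even, $a(T)$ depends only on the isometry class of the lattice $T$. We call $F$ a \emph{Schottky relation} if it vanishes at the period matrix of every compact Riemann surface of genus $g$.

Let $S$ be a positive definite even lattice of rank $g-1$. For $n\in\ZZ$ and $\mu\in S^{\vee}$ with $\mu^2<2n$, let $S[n,\mu]$ be the lattice $S+\ZZ x$ of rank $g$ in which $x^2=2n$ and $x$ projects to $\mu$. Its determinant is $(2n-\mu^2)\det S$. The Fourier--Jacobi coefficient of $F$ of index $S$ is
$$
\phi_S(\tau,z)=\sum_{n,\mu} a(S[n,\mu])\, q^n e^{2\pi i\, \mu\cdot z},
\qquad q=e^{2\pi i\tau},\quad z\in S\otimes\CC .
$$
It is invariant under ${\rm Aut}(S)$. The lattice $S[n,\mu]$ depends only on $2n-\mu^2$ and on $\mu$ modulo $S$. Hence \emph{the lowest non-zero $q$-coefficient of $\phi_S$ involves only vectors $\mu$ that are shortest in their class modulo $S$.}

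By a \emph{polyhedron} $P$ we mean a cell decomposition of the oriented sphere in which every edge has two distinct ends and lies on two distinct faces. If $P$ has $r+1$ vertices, their formal differences generate a free abelian group $L_P$ of rank $r$, and we say that $P$ has rank $r$. Every oriented edge is a non-zero element of $L_P$, and the sides of a face, taken in order, add up to zero. A \emph{root structure} on $P$ is a positive definite even form on $L_P$ for which all edges have norm $2$.

We let $\vartheta(y)$ be the odd Jacobi theta function of modulus $\tau$, normalized by $\vartheta'(0)=1$.

\begin{proposition}\label{develop}
Let $F$ be a Schottky relation of degree $g$.

{\rm (i)} If $P$ is a triangulation of the sphere of rank $g$, then $\sum_S a(S)=0$, where $S$ runs over the root structures on $P$.

{\rm (ii)} Let $P$ be a polyhedron of rank $g-1$ with a marked face with successive sides $v_1,\ldots,v_l$, all other faces being triangles. Then for all $\tau$, and all $p_1,\ldots,p_l\in\CC$ that are distinct modulo $\ZZ+\ZZ\tau$, we have
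\begin{equation}\label{basic}
\sum_S \phi_S\Big(\tau,\sum_j p_jv_j\Big)\prod_{i<j}\vartheta(p_j-p_i)^{v_i\cdot v_j}=0 .
\end{equation}
Here $S$ runs over the root structures on $P$, and inner products are taken in $S$.
\end{proposition}

\begin{proof}
We begin with (ii) and put $m=g-1$. Identify $m$ pairs of points $y_i^{+},y_i^{-}$ on $\CC/(\ZZ+\ZZ\tau)$, and let smooth curves of genus $g$ approach this nodal curve. For a suitable homology basis their period matrices $(\Omega_{ij})_{0\leq i,j\leq m}$ satisfy
$$
\Omega_{00}\to\tau,\qquad \Omega_{0i}\to y_i^+-y_i^-,\qquad t_i:=e^{2\pi i\Omega_{ii}}\to 0,
$$
$$
e^{2\pi i\Omega_{ij}}\to \rho_{ij}:=
\frac{\vartheta(y_i^+-y_j^+)\,\vartheta(y_i^--y_j^-)}{\vartheta(y_i^+-y_j^-)\,\vartheta(y_i^--y_j^+)}
$$
for $i,j\geq 1$ with $i\neq j$; see \cite[Ch.~III]{Fay}. As $F$ is a cusp form, we may divide it by $t_1\cdots t_m$ and pass to the limit. This gives
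\begin{equation}\label{nodal}
\sum_S \phi_S\Big(\tau,\sum_i (y_i^+-y_i^-)\,b_i\Big)\prod_{i<j}\rho_{ij}^{\,b_i\cdot b_j}=0 ,
\end{equation}
a finite sum over the positive definite even forms $S$ on $\ZZ b_1+\cdots+\ZZ b_m$ with all $b_i^2=2$.

Choose a spanning tree $\mathcal T$ of the dual graph of $P$, based at the marked face. The edges of $P$ not crossed by $\mathcal T$ form a spanning tree of $P$, hence a basis $b_1,\ldots,b_m$ of $L_P$. Cut each of the corresponding dual edges in the middle. We obtain a plane tree with $2m$ leaves, which we number in their cyclic order, beginning with the branch through $v_1$.

Label each edge of this tree, directed away from the base, by the oriented side through which it leaves its face. The labels $\nu_1,\ldots,\nu_{2m}$ of the leaves are the vectors $\pm b_i$. The label of any edge is the sum of the labels of the leaves beyond it.

Write $y_a$ for $y_i^{\pm}$ if $\nu_a=\pm b_i$. Since the dual graph is planar, no two of the $m$ pairs of leaves interlace. So ordering the four differences in $\rho_{ij}$ by the numbers of the leaves introduces an even number of signs. After multiplication by a factor independent of $S$, identity \eqref{nodal} becomes
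$$
\sum_S \phi_S\Big(\tau,\sum_a y_a\nu_a\Big)\prod_{a<b}\vartheta(y_b-y_a)^{\nu_a\cdot\nu_b}=0 .
$$

For a leaf $a$ in the branch through $v_j$ we now set $y_a=p_j+\sum_{d\geq1}\eta_d\, s^d$. Here $\eta_d$ is $0$ or $1$ according as the path to $a$ takes the first or the second branch at its vertex of depth $d$. If the paths to $a<b$ separate at depth $d\geq 1$, then $\vartheta(y_b-y_a)=s^d+O(s^{d+1})$. As $s\to 0$ the product is therefore asymptotic to
$$
s^{M}\prod_{i<j}\vartheta(p_j-p_i)^{v_i\cdot v_j},
\qquad M=\sum_{e\in\mathcal T}\big(\tfrac12\, v_e^2-n_e\big),
$$
where $v_e$ is the label of $e$ and $n_e$ is the number of leaves beyond $e$. Since $v_e\neq 0$, we have $M\geq M_0:=\sum_e(1-n_e)$, with equality exactly when $S$ is a root structure on $P$. Dividing by $s^{M_0}$ and letting $s\to0$ gives \eqref{basic}.

For (i) we mark any face and repeat the argument with $m=g$ pairs of points on the projective line. Then $\vartheta(y)$ is replaced by $y$ and $\phi_S$ by $a(S)$. The sides of a triangle satisfy $v_i\cdot v_j=-1$ for $i\neq j$, so the product in \eqref{basic} does not depend on $S$.
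\end{proof}

\section{Counting Root Structures}
In all the polyhedra that we use, every edge lies on a triangle and the triangles are connected through their sides. So a root structure is an irreducible root lattice, and its type is determined by its rank and determinant. We write $n_A(P)$, $n_D(P)$ and $n_E(P)$ for the numbers of root structures of each type, counting $A_3=D_3$ as type $A$.

We use the standard coordinates for $A_r$ and $D_r$. The automorphism group of an irreducible root lattice is transitive on ordered pairs of roots with inner product $1$. So for a face $x_1x_2x_3$ and a root structure of type $A$ or $D$ we may assume that
\begin{equation}\label{face}
x_2-x_1=e_1-e_2,\qquad x_3-x_1=e_1-e_3 .
\end{equation}

For a triangulation $P$, let $P'$ be obtained by placing a new vertex $x$ in a face $x_1x_2x_3$ and joining it to the three corners. An extension of a root structure $R$ from $P$ to $P'$ is given by the projection $\mu\in R^{\vee}$ of $x-x_1$. The conditions on $\mu$ are
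$$
\mu^2<2,\qquad \mu\cdot(x_2-x_1)=\mu\cdot(x_3-x_1)=1,
$$
and the new determinant is $(2-\mu^2)\det R$. Such a $\mu$ is a minuscule weight, so the extensions are as follows.

\begin{itemize}
\item For $R=A_r$, the vector $\mu$ is the projection of $\sum_{i\in I}e_i$ with $1\in I$ and $2,3\notin I$. There are $\binom{r-2}{j-1}$ choices with $|I|=j$, and the determinant $2(r+1)-j(r+1-j)$ must be positive. One extension has type $A$. The number of type $D$ is $1$ for $r=3$ and $r-1$ for $r\geq4$. The number of type $E$ is $3$ for $r=5$ and $10$ for $r=6$.

\item For $R=D_r$ with $r\geq 4$, the vector $\mu=e_1$ gives $D_{r+1}$. If $r\leq7$ there are also the $2^{r-3}$ vectors $\frac12(1,-1,-1,\pm1,\ldots,\pm1)$, with determinant $8-r$. These give $D_5$ for $r=4$ and type $E$ for $r=5,6,7$.

\item For $R=E_6$ or $E_7$, twelve minuscule weights have product $1$ with the root $\alpha=x_2-x_1$. The automorphism $-s_\alpha$ exchanges $x_3-x_1$ and $x_2-x_3$, so half of them qualify. This gives $6$ extensions, all of type $E$. For $R=E_8$ there are none.
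\end{itemize}

We also need the bipyramid $B_n$ over an $n$-gon, a triangulation of rank $n+1$.

\begin{proposition}\label{bipyramid}
For $n\geq4$ we have $n_A(B_n)=1$ and $n_D(B_n)=1+n(n-3)/2$. Moreover $n_E(B_6)=116$.
\end{proposition}

\begin{proof}
Take one pole as origin. Let $b$ be the other pole and $x_1,\ldots,x_n$ the equator. The vectors $y_i=x_i-b/2$ must form a basis of the space orthogonal to $b$, with
$$
y_i^2=2-b^2/4,\qquad y_i\cdot y_{i+1}=1-b^2/4\qquad (i\bmod n).
$$
This excludes $b^2\geq6$. If $b^2=4$, the $y_i$ are unit vectors with integral products, hence orthonormal. This gives one root structure, of type $D$. From now on let $b^2=2$.

In type $A$ take $b=e_1-e_2$. Each $x_i$ has the form $e_1-e_j$ or $e_j-e_2$. As $x_i\cdot x_{i+1}=1$, they all have the same form, and we get one structure.

In type $D$ take $b=e_1+e_2$. Then $y_i=\sigma_i\big((e_1-e_2)/2+u_i\big)$, with signs $\sigma_i$ and $u_i\in\{\pm e_3,\ldots,\pm e_{n+1}\}$. The $u_i$ are distinct and involve all $n-1$ axes, so exactly two of them are opposite. The conditions $y_i\cdot y_{i+1}=1/2$ hold if and only if these two are not neighbours and all $\sigma_i$ are equal. This gives $n(n-3)/2$ structures.

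In type $E_7$ the roots orthogonal to $b$ generate $D_6$, and the $y_i$ are among the vectors $\frac12(\pm1,\ldots,\pm1)$ with an even number of minus signs. We must count, modulo the Weyl group of $D_6$, the closed walks $y_1,\ldots,y_6$ of Gram determinant $1$ in which each step changes two signs. We may take $y_1=\frac12(1,\ldots,1)$. View the $t$th step as an edge with label $t$ joining the two coordinates that it changes. What remains is to count the resulting edge-labelled graphs up to isomorphism.

Such a graph has six edges and even degrees. The steps span a space of dimension $5$, so their only relation is that their sum is zero. Hence, apart from isolated vertices, the graph is connected and has at least five vertices. It is a hexagon, or it consists of two cycles with one common vertex.

Orient a hexagon, and put $\sigma_i=1$ or $-1$ according as the label increases or decreases at the vertex $i$. The edge from $i$ to $j$ is the step $\sigma_ie_i-\sigma_je_j$. So the steps generate a copy of $A_5$ orthogonal to $(\sigma_1,\ldots,\sigma_6)$, and the Gram determinant is $(\frac12\sum\sigma_i)^2$. It equals $1$ exactly when there are two descents for one of the two orientations. Removing the label $6$, we are counting the permutations of five letters with one descent. There are $26$.

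In the second case let $t_1<t_2<t_3<t_4$ be the labels at the common vertex $c$. The steps in one of the cycles add up to zero, unless that cycle contains $t_1,t_3$ or $t_2,t_4$. In that event they add up to $\pm2e_c$, the six steps generate $D_5$, and the Gram determinant is $4\cdot\frac14=1$. There are $15$ choices for the other two labels, and $2\cdot 3$ ways to insert them into the two cycles. The total is $26+90=116$.
\end{proof}

Let $T_3$ be the tetrahedron, which has a single root structure, and let $T_{r+1}=T_r'$. We obtain the following table.

\begin{center}
\begin{tabular}{|c|c|cc|cc|ccc|}
\hline
rank & 4 & 5 & 5 & 6 & 6 & 7 & 7 & 7\\
$P$ & $T_4$ & $T_5$ & $B_4$ & $T_6$ & $B_4'$ & $T_7$ & $B_4''$ & $B_6$\\
\hline
$n_A$ & 1 & 1 & 1 & 1 & 1 & 1 & 1 & 1\\
$n_D$ & 1 & 6 & 3 & 10 & 7 & 15 & 12 & 10\\
$n_E$ & 0 & 0 & 0 & 27 & 15 & 252 & 156 & 116\\
\hline
\end{tabular}
\end{center}

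\begin{corollary}\label{span}
Let $r=5$ or $r\geq7$. Then the counting functions of the types that exist in rank $r$ are linearly independent on the triangulations of rank $r$. Moreover, for every $r\geq5$ there are two triangulations of rank $r$ with $n_A=1$ and different values of $n_D$.
\end{corollary}

\begin{proof}
The table gives the independence for $r=5$ and $r=7$; the last three columns have determinant $\pm72$. For $r\geq 7$ the counts for $P'$ arise from those for $P$ by a triangular matrix with non-zero diagonal, type $E$ being dropped after rank $8$. For the last statement subdivide $T_5$ and $B_4$ repeatedly. The values of $n_D$ continue to differ by $3$.
\end{proof}

To get a quadrilateral face, place two new vertices $x_4,x_5$ in a face $x_1x_2x_3$ of a triangulation $P$. Add the edges $x_1x_4$, $x_1x_5$, $x_3x_4$, $x_4x_5$ and $x_5x_2$, and mark the face $x_2x_3x_4x_5$. We call the result $P^+$.

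\begin{proposition}\label{quad}
A root structure on $P$ of type $A_r$ with $r\geq 3$ (resp.\ $D_r$ with $r\geq5$) has exactly one extension to $P^+$ of type $A$ (resp.\ $D$). In suitable standard coordinates, the sides of the marked face then span the same space as the differences of four of the $e_i$.
\end{proposition}

\begin{proof}
Up to automorphisms, the inclusion $A_r\subset A_{r+2}$ (resp.\ $D_r\subset D_{r+2}$) is the standard one and \eqref{face} holds. The roots $x_4-x_1$ and $x_5-x_1$ are independent modulo the smaller lattice. They have product $1$ with $e_1-e_3$ and $e_1-e_2$ respectively. So the first is $e_1\pm e_i$ or $-e_3\pm e_i$, and the second is $e_1\pm e_j$ or $-e_2\pm e_j$, where $i\neq j$ are the two new coordinates. Their product is $1$, so both contain $e_1$. After sign changes in type $D$ they equal $e_1-e_i$ and $e_1-e_j$.
\end{proof}

\section{Example: Coefficients at Root Lattices}
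Applying Proposition \ref{develop} (i) to $T_4$ gives $a(A_4)+a(D_4)=0$ in degree $4$. This agrees with the Schottky form, for which these coefficients are $-1$ and $1$ up to a common factor. In degree $6$ the triangulations $T_6$ and $B_4'$ show that $(a(A_6),a(D_6),a(E_6))$ is a multiple of $(13,-4,1)$. In the remaining degrees Corollary \ref{span} separates the terms.

\begin{proposition}\label{roots}
Let $F$ be a Schottky relation of degree $g$.

{\rm (i)} If $g=5$ or $g\geq 7$, then $a(R)=0$ for every irreducible root lattice $R$ of rank $g$.

{\rm (ii)} If $g=6$ or $g\geq8$, then $\phi_R(\tau,x\alpha)=0$ identically in $\tau$ and $x$, for every irreducible root lattice $R$ of rank $g-1$ and every root $\alpha\in R$.
\end{proposition}

\begin{proof}
Part (i) follows from Proposition \ref{develop} (i) and Corollary \ref{span}. For (ii) apply \eqref{basic} to triangulations of rank $g-1$ with one face marked. The theta factor is the same in all terms. By transitivity, $\phi_S(\tau,\sum p_jv_j)$ depends only on the type of $S$. So each of these functions is zero by Corollary \ref{span}.
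\end{proof}

\section{The Ikeda Lifts}
Let $g$ be even and $k\equiv g/2\pmod 2$. Let $S^+_{k+1/2}$ be Kohnen's space of cusp forms $h=\sum c(N)q^N$ of weight $k+1/2$ on $\Gamma_0(4)$ with $c(N)=0$ unless $(-1)^kN\equiv0,1 \pmod 4$. As a Hecke module it is isomorphic to the space of cusp forms of weight $2k$ on ${\rm SL}(2,\ZZ)$. The form corresponding to $\Delta$ is
$$
\delta=q-56q^4+120q^5-240q^8+\cdots\in S^+_{13/2};
$$
see \cite{K-Z}. Ikeda attaches to each eigenform $h$ a cusp form $I_g(h)$ of degree $g$ and even weight $k+g/2$; the definition is recalled in the appendix. We extend $I_g$ linearly.

\begin{theorem}\label{main}
Let $h\in S^+_{k+1/2}$ be non-zero. Then $I_g(h)$ vanishes on the Jacobian locus if and only if $g=4$ and $k=6$.
\end{theorem}

The proof takes up the next three sections. It needs only the following facts about the lift. We put $c(N)=0$ if $N$ is not a positive integer.

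\begin{proposition}\label{coeff}
Let $S$ be a positive definite even lattice of rank $g-1$ such that $S^{\vee}/S$ is cyclic of order $2\ell$, with $\ell\in\{1,2,3\}$. The coefficient of $I_g(h)$ at a lattice $S[n,\mu]$ of determinant $N$ is $c(N)$ if $\ell=1$, and
$$
c(N)+\epsilon\,\ell^k c(N/\ell^2)
$$
if $\ell=2,3$. The sign $\epsilon$ depends only on $S$.
\end{proposition}

This is proved in the appendix. For $g=2$ and $S=A_1$ it shows that $I_2(h)\neq0$. That settles Theorem \ref{main} in degree $2$, where the Jacobians are dense.

\begin{corollary}\label{nonzero}
If $h\neq0$ and $g\geq4$, the Fourier--Jacobi coefficient of $I_g(h)$ of index $D_{g-1}$ is not zero.
\end{corollary}

\begin{proof}
Since $g-1$ is odd, Proposition \ref{coeff} applies with $\ell=2$. Taking $\mu=0$ and $\mu=e_1$ gives all positive multiples of $4$ as determinants. If $\phi_{D_{g-1}}=0$, then $|c(4^jN)|=2^{jk}|c(N)|$ for all $j$ and $N$. On the other hand, apply formula \eqref{shimura} of the appendix and Deligne's bound $|\alpha_2|=1$ \cite{Deligne} to each eigencomponent of $h$. This gives $c(4^jN)=O(j\,2^{j(k-1/2)})$ for fixed $N$. So $h=0$.
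\end{proof}

In degrees $4$ and $6$ we use a second index $S'$ besides $D_{g-1}$, namely $S'=A_1\oplus A_2$ and $S'=A_5$ respectively. As functions of the determinant, the coefficients of $\phi_{D_{g-1}}$ and $\phi_{S'}$ are
$$
u(N)=c(N)+\epsilon\,2^kc(N/4),\qquad w(N)=c(N)+\epsilon'\,3^kc(N/9).
$$
We use these formulas to define $u$ and $w$ for all $N$. They imply
\begin{equation}\label{compare}
u(N)+\epsilon'\,3^k u(N/9)=w(N)+\epsilon\,2^k w(N/4).
\end{equation}
The determinants that actually occur are the positive integers in the following classes.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$g$ & for $D_{g-1}$ & for $S'$\\
\hline
4 & $0,4,5 \bmod 8$ & $0,5,8,9\bmod 12$\\
6 & $0,3,4 \bmod 8$ & $0,3,4,7\bmod 12$\\
\hline
\end{tabular}
\end{center}

We call $N$ \emph{common} if it occurs for both indices. For such $N$ the table shows that $u(N/9)$ is zero or a coefficient of $\phi_{D_{g-1}}$, and that $w(N/4)$ is zero or a coefficient of $\phi_{S'}$.

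\section{Lifts of Degree Four}
The form $J=I_4(\delta)$ is a non-zero multiple of the Schottky form \cite{B-K}. By Igusa \cite{Igusa} its divisor is reduced and is the closure of the Jacobian locus. We write $u_J$ and $w_J$ for its coefficients and note that $u_J(4)=-56\pm64$ and $u_J(5)=120$ are non-zero.

\begin{proposition}\label{four}
If $h\neq0$ and $F=I_4(h)$ is a Schottky relation, then $k=6$.
\end{proposition}

\begin{proof}
We have $F=JG$ for a modular form $G$. Let $\gamma=\sum\gamma_nq^n$ be the elliptic modular form obtained from $G$ by applying the Siegel operator three times. Since $J$ is a cusp form, $\phi_S(F)=\gamma\,\phi_S(J)$ whenever $S$ has a basis of roots. So, for the determinants that occur,
$$
u(N)=\sum_n\gamma_n\,u_J(N-8n),\qquad w(N)=\sum_n\gamma_n\,w_J(N-12n).
$$
By Corollary \ref{nonzero} we have $\gamma\neq0$. Let $e$ be its order in $q$. Then $u(8e+4)$ and $u(8e+5)$ are non-zero. Moreover $\phi_{D_3}$ has no terms of determinant less than $8e+4$, and $\phi_{S'}$ has none of determinant less than $12e+5$. One of $8e+4$ and $8e+5$ is common, and if $e\geq1$ this contradicts \eqref{compare}. So we may scale $h$ to have $\gamma_0=1$, and then $c(5)=120$.

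For both $F$ and $J$ we have $u(12)=w(12)$ and $u(21)=w(21)$. The first equality gives $\gamma_1u_J(4)=0$, and then the second gives $\gamma_2u_J(5)=0$. Hence $\gamma_1=\gamma_2=0$, so that $u(20)=u_J(20)$ and $w(20)=w_J(20)$. Now $u(20)-w(20)=120\,\epsilon\,2^k$, whereas for $J$ this difference is $120\,\epsilon\,2^6$. So $k=6$.
\end{proof}

\section{Lifts of Degree Six}
Let $S$ be $A_5$ or $D_5$, and put $\alpha=e_1-e_2$ and $\beta=e_3-e_4$. We define
$$
f_S(\tau)=\sum_{n,\mu}a(S[n,\mu])\,(\mu\cdot\alpha)^2(\mu\cdot\beta)^2\,q^n .
$$
For a Schottky relation this series gives the first possible term of $\phi_S$ along $z=0$. Compare the development along $\mathfrak H_1\times\mathfrak H_{g-1}$ of Cl\'ery and van der Geer \cite{C-vdG}.

\begin{proposition}\label{link}
For a Schottky relation of degree $6$ we have $f_{A_5}=\lambda f_{D_5}$ for a constant $\lambda$.
\end{proposition}

\begin{proof}
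The Taylor terms of $\phi_S$ at $z=0$ are invariant under ${\rm Aut}(S)$, and they vanish at the roots by Proposition \ref{roots}. So there are no terms of degree less than $4$, and the quartic term is a multiple of
$$
Q(z)=\Big(\sum z_i^2\Big)^2-2\sum z_i^4 .
$$
Since $Q(x\alpha+y\beta)=8x^2y^2$, this term equals $\frac12\pi^4f_S\,Q$.

Apply \eqref{basic} to $T_3^+$, replace $p_j$ by $sp_j$, and let $s\to0$. As $\sum_{i<j}v_i\cdot v_j=-4$, we obtain
$$
\sum_S f_S(\tau)\,Q\Big(\sum_j p_jv_j\Big)\prod_{i<j}(p_j-p_i)^{v_i\cdot v_j}=0 .
$$
By Proposition \ref{quad} exactly one term has type $A_5$, and its factor $Q(\sum p_jv_j)$ is not identically zero. All other terms have type $D_5$. Fixing general $p_j$ proves the claim.
\end{proof}

Proposition \ref{roots} also gives, for all $n$ and $j$,
\begin{equation}\label{line}
\sum_{\mu\cdot\alpha=j}a(S[n,\mu])=0 .
\end{equation}
The two tables below list, for each norm, the numbers of $\mu\in S^{\vee}$ with $\mu\cdot\alpha=0$ and with $\mu\cdot\alpha=1$. The last row gives the sum of $(\mu\cdot\alpha)^2(\mu\cdot\beta)^2$ over all $\mu$ of that norm, as far as we need it.

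For $D_5$ we have $\mu\in\ZZ^5\cup(\ZZ+\frac12)^5$, and the determinant is $8n-4\mu^2$.

\begin{center}
\begin{tabular}{|c|ccccccccc|}
\hline
$4\mu^2$ & 0 & 4 & 5 & 8 & 12 & 13 & 16 & 20 & 21\\
\hline
$\mu\cdot\alpha=0$ & 1 & 6 & 16 & 14 & 20 & 48 & 30 & 40 & 64\\
$\mu\cdot\alpha=1$ & 0 & 2 & 8 & 12 & 24 & 40 & 16 & 14 & 72\\
sum & 0 & 0 & 8 & 16 & 96 & 168 & & & \\
\hline
\end{tabular}
\end{center}

For $A_5$ the determinant is $12n-6\mu^2$. Up to order and sign, the non-zero $\mu$ with $\mu^2<4$ are the projections of $(1,0^5)$, $(1^2,0^4)$, $(1^3,0^3)$, $(1,-1,0^4)$, $(1^2,-1,0^3)$, $(2,0^5)$, $(1^3,-1,0^2)$ and $(2,1,0^4)$.

\begin{center}
\begin{tabular}{|c|cccccccc|}
\hline
$6\mu^2$ & 0 & 5 & 8 & 9 & 12 & 17 & 20 & 21\\
\hline
$\mu\cdot\alpha=0$ & 1 & 8 & 14 & 8 & 12 & 32 & 40 & 24\\
$\mu\cdot\alpha=1$ & 0 & 2 & 8 & 6 & 8 & 36 & 32 & 10\\
sum & 0 & 0 & 8 & 8 & 8 & 112 & 160 & 64\\
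\hline
\end{tabular}
\end{center}

\begin{proposition}\label{six}
If $h\neq0$, then $I_6(h)$ is not a Schottky relation.
\end{proposition}

\begin{proof}
Suppose it is. Let $e$ and $e'$ be the orders in $q$ of $\phi_{D_5}$ and $\phi_{A_5}$. The first is finite by Corollary \ref{nonzero}. These series have no terms of determinant less than $8e-5$ and $12e'-9$ respectively. After scaling $h$, relation \eqref{line} for $n=e$ gives
\begin{equation}\label{lead}
u(8e-5)=1,\qquad u(8e-4)=-4,\qquad u(8e)=8 .
\end{equation}
One of $8e-5$ and $8e-4$ is common, so \eqref{compare} shows that $12e'-9\leq 8e-4$.

Assume first that $e\geq2$. Then $e'<e$, so by Proposition \ref{link} the coefficient of $q^{e'}$ in $f_{A_5}$ is zero. This says that
$$
w(12e'-8)=-w(12e'-9).
$$
These two numbers are non-zero, since by \eqref{line} they determine the whole coefficient of $q^{e'}$ in $\phi_{A_5}$. The number $12e'-8$ is common, so \eqref{compare} gives $8e-5\leq 12e'-8$. The two inequalities force $12e'-8=8e-4$. Then $8e-5$ and $8e-4$ are both common, and $u=w$ at both by \eqref{compare}. This contradicts \eqref{lead}.

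So $e=1$. From \eqref{lead}, \eqref{compare} and \eqref{line} we get
$$
w(3)=1,\qquad w(4)=-4,\qquad w(7)=13,\qquad w(12)=-56 .
$$
Thus $f_{D_5}=8q+\cdots$ and $f_{A_5}=-24q+\cdots$, so $\lambda=-3$. For $D_5$ and $n=2,3$, relation \eqref{line} gives
$$
u(11)=-\tfrac14u(12)-5,\qquad u(16)=-2u(12),
$$
$$
u(20)=-4u(19)+5u(12)+28,\qquad u(24)=8u(19)-10u(12)-72 .
$$
For $A_5$ and $n=2$ it gives
$$
w(19)+4w(16)+3w(15)=49,
$$
$$
w(24)+8w(19)+14w(16)+8w(15)=392 .
$$
The coefficient of $q^2$ in $f_{A_5}=-3f_{D_5}$ gives
$$
8w(16)+8w(15)+432=-3\,\big(8u(11)-88\big).
$$
Finally, with $t=\epsilon\,2^k$, identity \eqref{compare} gives
$$
u(12)=t-56,\quad u(16)=w(16)-4t,\quad u(19)=w(19),\quad u(24)=w(24).
$$
Solving in turn, we find
$$
w(16)=112+2t,\qquad w(15)=-160-\tfrac54t,\qquad w(19)=81-\tfrac{17}4t,
$$
$$
w(24)=16t-544,\qquad u(24)=1136-44t .
$$
Now $u(24)=w(24)$ forces $t=28$, which is not of the form $\pm2^k$.
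\end{proof}

\section{Degree Eight and Higher}
In these degrees the obstruction does not depend on the form being a lift.

\begin{theorem}\label{FJ}
If $F$ is a Schottky relation of degree $g\geq8$, even or odd, then $\phi_{D_{g-1}}=0$.
\end{theorem}

\begin{proof}
We first show that $\phi_{E_{g-1}}=0$ for $g=8,9$. A lowest non-zero $q$-coefficient of $\phi_{E_8}$ would be a constant. For $E_7$ it would have the form $b_0+b_1\sum e^{2\pi i\,\mu\cdot z}$, with the sum over the $56$ minuscule weights. In neither case can it vanish on the line through a root, as Proposition \ref{roots} requires.

So for every $g\geq 8$ only root structures of types $A$ and $D$ contribute to \eqref{basic}. We apply this identity to $P^+$, where $P$ is a triangulation of rank $g-3\geq5$, and group the terms by their restriction to $P$. By transitivity, the sum over the extensions of a given root structure depends only on its type, and not on $P$. A structure of type $E$ has only extensions of type $E$. The identity therefore takes the form
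$$
n_A(P)\,\Psi_A+n_D(P)\,\Psi_D=0,
$$
with $\Psi_A$ and $\Psi_D$ independent of $P$. By Corollary \ref{span} we get $\Psi_D=0$. By Proposition \ref{quad} only one extension contributes to $\Psi_D$, and we conclude that $\phi_{D_{g-1}}$ vanishes for all $z=(x,-x,y,-y,0,\ldots,0)$.

Put $m=g-1$. A lowest non-zero $q$-coefficient of $\phi_{D_m}$ would have the form
$$
b_0+b_1\sum_{i=1}^m\cos 2\pi z_i+b_2\prod_{i=1}^m\cos\pi z_i .
$$
With $X=\cos2\pi x$ and $Y=\cos 2\pi y$, its restriction is
$$
b_0+b_1(2X+2Y+m-4)+\tfrac14\, b_2(1+X)(1+Y).
$$
This is identically zero only if $b_2=b_1=b_0=0$. Hence $\phi_{D_m}=0$.
\end{proof}

Together with Corollary \ref{nonzero}, this shows that $I_g(h)$ is not a Schottky relation for $g\geq8$ and $h\neq 0$. With Propositions \ref{four} and \ref{six}, the proof of Theorem \ref{main} is complete.

\begin{remark}
For the lifts of $\Delta$ to degrees $g=8,12,16,\ldots$ a single coefficient suffices. Proposition \ref{coeff} gives $a(D_g)=-56\pm64\neq0$, so Proposition \ref{roots} (i) applies.
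\end{remark}

\begin{question}
By Theorem \ref{main}, the Borcherds--Freitag--Weissauer form cuts out a divisor on the moduli space of curves of genus $12$. Which curves lie on it?
\end{question}

\section{Appendix: Fourier Coefficients of Ikeda Lifts}
Let $h\in S^+_{k+1/2}$ be an eigenform. Write the eigenvalues of the corresponding form of weight $2k$ as $p^{k-1/2}(\alpha_p+\alpha_p^{-1})$. For $N>0$ with $(-1)^kN\equiv 0,1\pmod 4$, write $(-1)^kN=df^2$ with $d$ a fundamental discriminant or $1$. Put $f_p={\rm ord}_pf$ and $\xi_p=\left(\frac dp\right)$, and define
$$
\Lambda_j(\xi,X)=\frac{X^{j+1}-X^{-j-1}}{X-X^{-1}}-\xi\,p^{-1/2}\,\frac{X^{j}-X^{-j}}{X-X^{-1}} .
$$
The Shimura correspondence gives (see \cite{K-Z})
\begin{equation}\label{shimura}
c(N)=c(|d|)\,f^{k-1/2}\prod_p\Lambda_{f_p}(\xi_p,\alpha_p).
\end{equation}

Let $T$ be a positive definite even lattice of rank $g$ and determinant $N$. Its Siegel series at $p$ factors as
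$$
b_p(T,X)=\frac{(1-X)\prod_{i=1}^{g/2}(1-p^{2i}X^2)}{1-\xi_p\,p^{g/2}X}\;F_p(T,X)
$$
with a polynomial $F_p$. Put $\tilde F_p(T,X)=X^{-f_p}F_p(T,p^{-(g+1)/2}X)$. Ikeda's theorem \cite{Ikeda} says that the numbers
\begin{equation}\label{ikeda}
a(T)=c(|d|)\,f^{k-1/2}\prod_p\tilde F_p(T,\alpha_p)
\end{equation}
are the Fourier coefficients of a cusp form $I_g(h)$ of degree $g$ and weight $k+g/2$.

An even unimodular $\ZZ_p$-lattice $M$ of rank $2s$ has sign $\epsilon(M)=1$ if $(-1)^s\det M$ is a square, and sign $-1$ otherwise. We use two standard facts on local densities; see \cite[Ch.~5]{Kitaoka}. First, the density of representations of $T$ by $M$ is $b_p(T,\epsilon(M)p^{-s})$. Second, if $U\subset M$ is unimodular, the density of $U\oplus B$ in $M$ is the density of $U$ in $M$ times that of $B$ in $U^{\perp}$.

\begin{proof}[Proof of Proposition \ref{coeff}]
Let $T=S[n,\mu]$ and fix a prime $p$. Since $S^{\vee}/S$ is cyclic, over $\ZZ_p$ we have $S=U\oplus\langle2\ell\eta\rangle$, with $U$ even unimodular of rank $g-2$ and $\eta$ a unit. Then $T=U\oplus B$, where $B$ has quadratic form $\ell\eta x^2+rxy+r'y^2$. The content of this form is $p^{\kappa}$ with $\kappa\in\{0,1\}$. Its discriminant is $r^2-4\ell\eta r'$, which shows that $\kappa=1$ exactly when $p=\ell$ and $f_p\geq1$.

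Put $\epsilon_p=\epsilon(U)$. The two facts above, applied to sums of hyperbolic planes, give
$$
b_p(T,X)=b_p(U,X)\,b_p(B,\epsilon_p\,p^{g/2-1}X).
$$
The local invariants of $B$ are $f_p$ and $\epsilon_p\xi_p$. Cancelling the elementary factors, we get $\tilde F_p(T,X)=\epsilon_p^{f_p}\tilde F_p(B,\epsilon_pX)$. Kaufhold's formula for binary forms \cite{Kaufhold} reads
$$
\tilde F_p(B,X)=\sum_{i=0}^{\kappa}p^{i/2}\Lambda_{f_p-i}(\epsilon_p\xi_p,X).
$$
Since $\Lambda_j(\epsilon_p\xi,\epsilon_pX)=\epsilon_p^j\Lambda_j(\xi,X)$, we obtain
$$
\tilde F_p(T,X)=\sum_{i=0}^{\kappa}(\epsilon_p\,p^{1/2})^i\Lambda_{f_p-i}(\xi_p,X).
$$

Now compare \eqref{ikeda} with \eqref{shimura}. If $\ell>1$ divides $f$, we find $a(T)=c(N)+\epsilon_\ell\,\ell^kc(N/\ell^2)$. Otherwise we find $a(T)=c(N)$, and for $\ell>1$ we then have $c(N/\ell^2)=0$. This proves the formula for eigenforms, and the general case follows by linearity.
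\end{proof}

\end{document}
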